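\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\B}{{\mathcal B}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\Int}{{\rm Int}}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\Pat}{{\rm Pat}}

\title{Spectrum of Intersection Sizes for Steiner Systems of Arbitrary Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The intersection problem asks how many blocks two Steiner systems $S(t,k,v)$ on the same points can have in common. It has been solved for quadruple systems and, when $v$ is large, for $t=2$. In this paper, we solve it for all $k>t\geq 2$ and all large admissible $v$: two systems with $b$ blocks can share exactly $b-s$ blocks if and only if $0\leq s\leq b$ and $s$ is the volume of a Steiner trade. For fixed $t$, this excludes $\Theta(k^{t-1})$ values, none of them with $s$ beyond a constant multiple of $k^{t-1}$. One fixed system attains all the remaining values. The characterization extends to decompositions of dense hypergraphs into copies of an arbitrary hypergraph, and to the full intersection pattern of any fixed number of decompositions.
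\end{abstract}

\section{Introduction}
\label{sec1}

A set of points that carries one design usually carries many. The number of blocks that two of them share matters in several settings:

\begin{itemize}
\item {\em Design of experiments\/} \cite{Hedayat}: An unwanted block can be removed by exchanging a set of blocks for another set with the same balance properties. The blocks that are left alone form the intersection of the old and the new design.

\item {\em Designs of higher index\/} \cite{RosaHoffman}: Superimposing two Steiner systems gives a design of index two, whose repeated blocks are the common blocks of the two systems.

\item {\em Constant-weight codes\/}: Steiner systems are optimal constant-weight codes, and their common blocks are the codewords that two such codes share.
\end{itemize}

\noindent
The study of these numbers goes back to Kramer and Mesner \cite{KramerMesner} and Lindner and Rosa \cite{LindnerRosa}, and has since been carried out for many classes of designs; see Billington's survey \cite{Billington}.

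Let $v\geq k>t\geq 2$. A {\em Steiner system\/} $S(t,k,v)$ is a family of $k$-subsets ({\em blocks\/}) of a $v$-set such that each $t$-subset lies in exactly one block. It has $b=\binom{v}{t}/\binom{k}{t}$ blocks. The order $v$ is {\em admissible\/} if $\binom{k-i}{t-i}$ divides $\binom{v-i}{t-i}$ for $0\leq i<t$. This condition is necessary for existence, and Keevash \cite{Keevash} proved it sufficient for large $v$.

Not every number of common blocks can occur. If two systems differ in exactly $s$ blocks, then the $s$ blocks peculiar to the first and the $s$ blocks peculiar to the second cover the same $t$-subsets, once each. Such a configuration is a {\em Steiner trade of volume $s$}, and there is none when $s$ is small and positive. The question is whether this is the only obstruction.

\section{State of affairs}
\label{sec2}

For admissible $v$, define
\begin{equation*}
\Int(t,k,v)=\{|\B\cap\B'| : \text{$\B$ and $\B'$ are $S(t,k,v)$'s on the same points}\}.
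\end{equation*}
We write $[m,n]$ for $\{m,m+1,\dotsc,n\}$. The two smallest cases with $t=2$ were settled by explicit constructions.

\begin{theorem}[Lindner and Rosa \cite{LindnerRosa}; Colbourn, Hoffman, and Lindner \cite{CHL}]
For admissible $v$, the following hold.
\begin{enumerate}
\item $\Int(2,3,v)=[0,b-6]\cup\{b-4,b\}$ if $v\geq 13$.
\item $\Int(2,4,v)=[0,b-8]\cup\{b-6,b\}$ if $v\geq 40$.
\end{enumerate}
\end{theorem}

The {\em intersection conjecture\/} asserted that every block size behaves in this way when $t=2$. Its proof is the closest predecessor of our work.

\begin{theorem}[Caro and Yuster \cite{CaroYuster}]
\label{CY}
For every $k\geq 3$, there is a finite set $M(k)$ of positive integers such that
$\Int(2,k,v)\supseteq[0,b]\setminus\{b-s:s\in M(k)\}$
for all sufficiently large admissible $v$.
\end{theorem}

Caro and Yuster also treat several designs, any two of which meet in the same set of blocks. Three designs meeting in this way were studied for $k=3$ and $k=4$ in \cite{MiliciQuattrocchi,RashidiSoltankhah}. The volumes of Steiner trades with $t=2$ were determined by Gray and Ramsay \cite{GrayRamsay} and Khodkar and Hoffman \cite{KhodkarHoffman}; they include every $s\geq 3k-3$.

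Much less is known for $t\geq 3$. Hartman and Yehudai \cite{HartmanYehudai} completed the determination of $\Int(3,4,v)$ for $v\notin\{14,26\}$. We know of no other pair $(t,k)$ with $t\geq 3$ for which the problem has been solved for all large $v$.

In this paper we obtain
\begin{enumerate}
\item the spectrum $\Int(t,k,v)$, in terms of volumes of trades, for all $k>t\geq 2$ and all large admissible $v$;
\item the order of magnitude, in $k$, of the number of missing sizes; and
\item the spectrum of intersection patterns of any fixed number of systems, where a pattern records how many blocks belong to each subfamily of the systems.
\end{enumerate}
The first and third results hold for decompositions of any sufficiently dense hypergraph into copies of any fixed hypergraph. The third appears to be new even for $t=2$.

Our constructions cut the host into edge-disjoint pieces and fill each piece independently, which is the usual method in this subject (see \cite{CHL,RashidiSoltankhah}). As in the work of Caro and Yuster on graphs, the pieces are supplied by a general decomposition theorem. Ours is that of Glock, K\"uhn, Lo, and Osthus \cite{GKLO}, whose proof also passes from a hypergraph to a larger one that it decomposes. The point of our choice of piece is that it has many decompositions and yet imposes no new divisibility condition on the degrees of nonempty sets. We first collect the definitions and the known results that we need.

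\section{Mathematical preliminaries}
\label{sec3}

\subsection{Hypergraphs and decompositions}

We abbreviate $[1,n]$ to $[n]$. A {\em $t$-graph\/} $G$ is a finite set of points together with a family of $t$-subsets, called {\em edges}. Its {\em order\/} is the number of points, and $|G|$ is the number of edges. The complete $t$-graph of order $v$ is denoted $K^t_v$. For a set $S$ of points, $d_G(S)$ is the number of edges containing $S$. A $t$-graph of order $v$ is {\em $\varepsilon$-dense\/} if $d_G(S)\geq(1-\varepsilon)v$ for every $(t-1)$-subset $S$.

Throughout, $F$ is a $t$-graph with point set $[k]$, where $k>t\geq 2$, and every point of $F$ lies in an edge. An {\em $F$-decomposition\/} of $G$ is a set of copies of $F$, called {\em blocks}, whose edge sets partition the edge set of $G$. An $S(t,k,v)$ is thus a $K^t_k$-decomposition of $K^t_v$.

For $0\leq i<t$, let $g_i(F)=\gcd\{d_F(S):|S|=i\}$, so that $g_0(F)=|F|$. We call $G$ {\em $F$-divisible\/} if $g_i(F)$ divides $d_G(S)$ whenever $|S|=i<t$. Every $t$-graph with an $F$-decomposition is $F$-divisible, and $K^t_v$ is $K^t_k$-divisible exactly when $v$ is admissible.

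\begin{theorem}[Glock, K\"uhn, Lo, and Osthus \cite{GKLO}]
\label{GKLO}
For every $F$, there exist $\gamma>0$ and $v_0$ such that every $F$-divisible $\gamma$-dense $t$-graph of order at least $v_0$ has an $F$-decomposition.
\end{theorem}

This is the case $p=\lambda=1$ of \cite[Theorem 1.1]{GKLO}; see the comment following Theorem 1.4 there.

We say that a statement holds {\em for all large dense hosts $G$\/} if there are $\varepsilon>0$ and $v_0$, independent of $G$, such that it holds for every $F$-divisible $\varepsilon$-dense $t$-graph $G$ of order at least $v_0$. We then write $b=|G|/|F|$. Note that $b$ tends to infinity with the order of $G$.

\subsection{Trades and patterns}

Let $\Int(F,G)$ be the set of all $|\B\cap\B'|$, where $\B$ and $\B'$ are $F$-decompositions of $G$. An {\em $F$-trade\/} is a pair $(\T,\T')$ of disjoint $F$-decompositions of the same $t$-graph, called its {\em support}. Its {\em volume\/} is $|\T|$. The set of volumes of $F$-trades, including $0$, is denoted $\Vol(F)$. The $K^t_k$-trades are the Steiner trades.

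Fix $\mu\geq 2$, and let $(\B_1,\dotsc,\B_\mu)$ be a tuple of $F$-decompositions of a $t$-graph $H$. Its {\em pattern\/} is the vector $x=(x_I)$, indexed by the nonempty sets $I\subseteq[\mu]$, in which $x_I$ counts the blocks $B$ with $\{i:B\in\B_i\}=I$. Define
\begin{equation*}
\|x\|=\sum_{I\ni 1}x_I=\frac{|H|}{|F|}.
\end{equation*}
Let $\Pat_\mu(F,H)$ be the set of patterns of such tuples, and let $\Sigma_\mu(F)$ be the union of $\Pat_\mu(F,H)$ over all $t$-graphs $H$.

Let $\Pi$ be the set of partitions of $[\mu]$. For $\pi\in\Pi$, let $e_\pi$ be the vector whose $I$th entry is $1$ if $I$ is a part of $\pi$ and $0$ otherwise. We have $\|e_\pi\|=1$.

\begin{lemma}[filling construction]
\label{fill}
If $H$ is the edge-disjoint union of $H_1,\dotsc,H_r$, then
\begin{equation*}
\Pat_\mu(F,H_1)+\cdots+\Pat_\mu(F,H_r)\subseteq\Pat_\mu(F,H).
\end{equation*}
In particular, $\Sigma_\mu(F)$ and $\Vol(F)$ are closed under addition.
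\end{lemma}

\begin{proof}
Choose a tuple on each $H_j$, and take unions coordinate by coordinate. Blocks in different $H_j$ are distinct, so the patterns add. For the last statement, use supports with disjoint point sets.
\end{proof}

\subsection{Two results on integers}

\begin{lemma}[Dickson \cite{Dickson}]
\label{Dickson}
Every set $Y\subseteq\bbZ_{\geq 0}^d$ has a finite subset $Y_0$ such that each $y\in Y$ is coordinatewise at least some $y_0\in Y_0$.
\end{lemma}

The following is a weak form of \cite[Theorem 1.1]{WeiWooley}.

\begin{theorem}[Wei and Wooley \cite{WeiWooley}]
\label{WW}
For every $m\geq 2$, there are positive integers $u$, $R$, and $n_0$ such that every $n\geq n_0$ with $n\equiv u\pmod{R}$ can be written as $p_1^m+\cdots+p_u^m$, where each $p_i$ is a prime and $p_i\geq\frac12(n/u)^{1/m}$.
\end{theorem}

\section{Hypergraphs with many decompositions}
\label{sec4}

In this section, we build the pieces that are to be filled.

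For a prime $p\geq k$, let $F(p)$ be the $t$-graph on $[k]\times\bbZ_p$ whose edges are the sets $\{(i,y_i):i\in E\}$, where $E$ is an edge of $F$ and the $y_i\in\bbZ_p$ are arbitrary. Each word $w\in\bbZ_p^k$ determines a copy $F_w$ of $F$ on the points $(i,w_i)$, $i\in[k]$, and distinct words give distinct copies.

Call $C\subseteq\bbZ_p^k$ an {\em orthogonal array\/} if its words take each value in $\bbZ_p^t$ exactly once on every set of $t$ coordinates. In that case $\{F_w:w\in C\}$ is an $F$-decomposition of $F(p)$ with $p^t$ blocks. Permuting the symbols in any coordinate of an orthogonal array gives another one. We use the classical polynomial arrays \cite{Bush}: for $j\in\bbZ_p$, let
\begin{equation*}
C_j=\{(f(1),\dotsc,f(k)) : f\in\bbZ_p[z],\ \deg(f-jz^t)<t\},
\qquad
\D_j=\{F_w:w\in C_j\}.
\end{equation*}

\begin{lemma}
\label{cosets}
The $\D_j$, $j\in\bbZ_p$, are pairwise disjoint $F$-decompositions of $F(p)$. Any two distinct blocks in their union share at most one edge.
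\end{lemma}

\begin{proof}
The elements $1,\dotsc,k$ are distinct in $\bbZ_p$, so each $C_j$ is an orthogonal array by Lagrange interpolation. Two distinct polynomials of degree at most $t$ agree in at most $t<k$ places. The corresponding blocks are therefore distinct and share at most $t$ points.
\end{proof}

\begin{lemma}
\label{one}
If $p>2t+3$, then $F(p)$ has an $F$-decomposition $\D'$ such that $|\D'\cap\D_0|=1$ and $\D'\cap\D_j=\varnothing$ for some $j\neq 0$.
\end{lemma}

\begin{proof}
The restriction of $C_0$ to the first $t+1$ coordinates is a subspace of dimension $t$. It is thus the kernel of a linear form $\ell(w)=a_1w_1+\cdots+a_{t+1}w_{t+1}$. No $a_i$ is zero, because any $t$ coordinates of $C_0$ take all values. On $C_j$, the form $\ell$ has the constant value $j\kappa$, where $\kappa=\ell(1^t,\dotsc,k^t)$. Moreover $\kappa\neq 0$, since $z^t$ cannot agree with a polynomial of smaller degree in $t+1$ places.

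Let $\sigma$ be the permutation of $\bbZ_p$ that fixes $0$ and acts as the cycle $(1\ 2\ \cdots\ p-1)$ elsewhere. Then $\sigma(y)-y\in\{1,2\}$ for $y\neq 0$. For $w\in C_0$, obtain $w'$ by replacing $w_i$ with $a_i^{-1}\sigma(a_iw_i)$ for each $i\in[t+1]$. The words $w'$ form an orthogonal array $C'$, and
\begin{equation*}
\ell(w')=\ell(w')-\ell(w)=\sum_{i=1}^{t+1}\bigl(\sigma(a_iw_i)-a_iw_i\bigr).
\end{equation*}
If $w\neq 0$, then some $w_i$ with $i\leq t$ is nonzero, so $\ell(w')$ is represented by an integer in $[1,2t+2]$. It is therefore neither $0$ nor $-1$. If $w=0$, then $w'=0$. Hence $C'\cap C_0=\{0\}$, and $C'\cap C_j=\varnothing$ for $j=-1/\kappa$. Take $\D'=\{F_w:w\in C'\}$.
\end{proof}

From now until the end of section~\ref{sec7}, we fix primes $q>p>\max\{k,\mu,2t+3\}$ and put
\begin{equation*}
N=p^t+q^t,\qquad c=p^tq^t.
\end{equation*}
Let $F^*$ be the union of $F(p)$ and $F(q)$ on disjoint point sets.

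\begin{lemma}
\label{star}
The following hold.
\begin{enumerate}
\item $|F^*|=N|F|$, and $g_i(F^*)=g_i(F)$ for $1\leq i<t$.
\item $F^*$ has an $F$-decomposition $\D^*$ that shares exactly $0$, $1$, and $N$ blocks, respectively, with three $F$-decompositions of $F^*$.
\item $Ne_\pi\in\Pat_\mu(F,F^*)$ for all $\pi\in\Pi$.
\item $ne_\pi\in\Sigma_\mu(F)$ for all $\pi\in\Pi$ and all $n\geq c$, and also whenever $p^t$ divides $n\geq 0$. Furthermore, $\Vol(F)$ contains every $n\geq c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider $i$ points of $F(p)$. If their first coordinates are distinct and form the set $S$, then they lie in $p^{t-i}d_F(S)$ edges; otherwise they lie in none. A set that meets both $F(p)$ and $F(q)$ lies in no edge. Hence, for $1\leq i<t$,
\begin{equation*}
g_i(F^*)=\gcd(p^{t-i},q^{t-i})\,g_i(F)=g_i(F).
\end{equation*}
The case $i=0$ gives the number of edges.

For part 2, let $\D^*$ be $\D_0$ on both $F(p)$ and $F(q)$. The three partners are $\D_1$ on both, $\D'$ on $F(p)$ with $\D_1$ on $F(q)$, and $\D^*$ itself.

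Given $\pi$, assign a different $j\in\bbZ_p$ to each part, and let $\B_i$ be the $\D_j$ assigned to the part containing $i$. By Lemma~\ref{cosets}, this tuple on $F(p)$ has pattern $p^te_\pi$. In the same way, $q^te_\pi\in\Pat_\mu(F,F(q))$, and $p^t,q^t\in\Vol(F)$. Parts 3 and 4 now follow from Lemma~\ref{fill}, since every $n\geq c$ is a nonnegative integer combination of the coprime numbers $p^t$ and $q^t$.
\end{proof}

\section{Bounds on intersection sizes and patterns}
\label{sec5}

Define
\begin{equation*}
I(F,b)=\{b-s : s\in\Vol(F),\ s\leq b\}.
\end{equation*}

\begin{proposition}
\label{necessary}
If $|G|=b|F|$, then $\Int(F,G)\subseteq I(F,b)$.
\end{proposition}

\begin{proof}
If $\B$ and $\B'$ are $F$-decompositions of $G$, then $(\B\setminus\B',\B'\setminus\B)$ is an $F$-trade of volume $b-|\B\cap\B'|$.
\end{proof}

Now let $(\B_1,\dotsc,\B_\mu)$ be a tuple of $F$-decompositions of $H$. The {\em type\/} of an edge of $H$ is the partition of $[\mu]$ in which $i$ and $j$ lie in the same part exactly when the edge is in the same block of $\B_i$ and of $\B_j$. The {\em type vector\/} $y=(y_\pi)_{\pi\in\Pi}$ of the tuple counts the edges of each type.

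\begin{proposition}
\label{cone}
A tuple with pattern $x$ and type vector $y$ satisfies $|F|\,x=\sum_{\pi\in\Pi}y_\pi e_\pi$.
\end{proposition}

\begin{proof}
The type of an edge has $I$ as a part if and only if the edge lies in one of the blocks counted by $x_I$. These blocks are edge-disjoint, as they all belong to $\B_i$ for any $i\in I$. So both sides have the same $I$th entry.
\end{proof}

We shall see that Proposition~\ref{necessary} is sharp for all large dense hosts, and that Proposition~\ref{cone} is sharp away from the boundary of the cone it describes. Both results rest on the following partition.

\begin{proposition}
\label{cut}
Let $h$ be a positive integer. The following holds for all large dense hosts $G$. If $H$ is a $t$-graph of order at most $h$ that has an $F$-decomposition with $s$ blocks, and $s\equiv b\pmod{N}$, then $G$ is the edge-disjoint union of one copy of $H$ and $(b-s)/N$ copies of $F^*$.
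\end{proposition}

\begin{proof}
Let $\gamma$ be given by Theorem~\ref{GKLO} for $F^*$, and let $\varepsilon=\min\{\gamma/2,1/(2h^t)\}$. Let $G$ be $F$-divisible and $\varepsilon$-dense, of large order $v$.

We first find $K^t_h$ in $G$, one point at a time. Suppose that $j<h$ points have been chosen, and that all their $t$-subsets are edges. At most $j+\binom{j}{t-1}\varepsilon v<v$ points are unsuitable as the next one, so the process continues. Thus $G$ contains a copy of $H$. Let $G'$ be obtained by deleting its edges.

Since $G$ and $H$ are both $F$-divisible, so is $G'$. Also, $|G'|=(b-s)|F|$ is a multiple of $N|F|$. By part 1 of Lemma~\ref{star}, $G'$ is $F^*$-divisible. Each $(t-1)$-subset has lost at most $h$ edges, so $G'$ is $\gamma$-dense when $v\geq 2h/\gamma$. By Theorem~\ref{GKLO}, $G'$ has an $F^*$-decomposition, and this has $(b-s)/N$ members.
\end{proof}

\section{\boldmath The spectrum $\Int(F,G)$}
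\label{sec6}

We prove that a single decomposition is enough to exhibit the whole spectrum.

\begin{theorem}
\label{two}
Every large dense host $G$ has an $F$-decomposition $\B$ such that
\begin{equation*}
\{|\B\cap\B'| : \text{$\B'$ is an $F$-decomposition of $G$}\}=I(F,b).
\end{equation*}
In particular, $\Int(F,G)=I(F,b)$.
\end{theorem}

\begin{proof}
Let $V=\Vol(F)\cap[1,c+N-1]$, and fix an $F$-trade of volume $s$ for each $s\in V$. By part 4 of Lemma~\ref{star}, $V$ contains $[c,c+N-1]$. We can therefore choose $s^*\in V$ so that
\begin{equation*}
M:=s^*+\sum_{s\in V}s\equiv b\pmod{N}.
\end{equation*}
Take the fixed trades, together with a second copy of the one of volume $s^*$, on disjoint point sets. Let $H$ be the union of their supports. Both $M$ and the order of $H$ are bounded independently of $G$.

By Proposition~\ref{cut}, $G$ is the edge-disjoint union of a copy of $H$ and $n=(b-M)/N$ copies of $F^*$. As $b$ is large, we may assume that
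\begin{equation}
\label{room}
nN\geq b/2+N^2.
\end{equation}
Let $\B$ consist of the first member of each trade in $H$ and of $\D^*$ on each copy of $F^*$. Given $s\in\Vol(F)$ with $s\leq b$, we construct $\B'$ with $|\B\cap\B'|=b-s$.

Suppose that $s\leq b/2$. Write $s=s_0+jN$, where $s_0\in V\cup\{0\}$ and $j\geq 0$. To do so, take $j=0$ if $s<c$, and take $s_0\in[c,c+N-1]$ otherwise. By (\ref{room}), $j\leq n$. If $s_0>0$, replace the first member of a trade of volume $s_0$ by its second member. On $j$ copies of $F^*$, replace $\D^*$ by a decomposition disjoint from it. Exactly $s$ blocks of $\B$ have been lost.

Suppose that $s>b/2$. Write $b-s=jN+r$, where $j\geq 0$ and $0\leq r<N$. By (\ref{room}), $j+r\leq n$. Replace the first member of every trade in $H$ by its second member. Keep $\D^*$ on $j$ copies of $F^*$. On $r$ further copies, use a decomposition that shares one block with $\D^*$, and on the rest use one that is disjoint from $\D^*$. These exist by part 2 of Lemma~\ref{star}. Exactly $jN+r$ blocks of $\B$ have been kept.

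The reverse inclusion is Proposition~\ref{necessary}.
\end{proof}

The freedom in the choice of $G$ gives other intersection theorems. For example, delete from an $S(t,k,v)$ one point and all the blocks through it. The remaining blocks decompose a $t$-graph of order $v-1$ in which every $(t-1)$-subset lies in $v-k$ edges. Applied to this host, Theorem~\ref{two} solves, for large $v$, the {\em flower intersection problem}, in which the two systems must share all the blocks through a given point.

\section{\boldmath The spectrum $\Pat_\mu(F,G)$}
\label{sec7}

\subsection{Independence of the host}

The set $\Sigma_\mu(F)$ is infinite, and the $t$-graphs that realize its members may be large or awkward to embed. The next lemma shows that finitely many of them suffice.

\begin{lemma}
\label{basis}
There is a finite set $\Sigma_0\subseteq\Sigma_\mu(F)$ such that every $x\in\Sigma_\mu(F)$ has the form
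\begin{equation}
\label{form}
x=x_0+\sum_{\pi\in\Pi}n_\pi Ne_\pi,
\qquad x_0\in\Sigma_0,\quad n_\pi\in\bbZ_{\geq 0}.
\end{equation}
\end{lemma}

\begin{proof}
Let $Y$ be the set of type vectors of all tuples of $F$-decompositions of all $t$-graphs. Split $Y$ into finitely many classes according to the residues of the coordinates modulo $N|F|$, and apply Lemma~\ref{Dickson} to each class. For each of the finitely many vectors so obtained, choose a tuple having that type vector. Let $\Sigma_0$ consist of the patterns of these tuples.

Consider a tuple with pattern $x$ and type vector $y$. One of the chosen tuples has a type vector $y_0\leq y$ in the same class as $y$; let $x_0$ be its pattern. Then $y-y_0=N|F|\,(n_\pi)_{\pi\in\Pi}$ for nonnegative integers $n_\pi$. Applying Proposition~\ref{cone} to both tuples and subtracting gives (\ref{form}).
\end{proof}

\begin{theorem}
\label{patterns}
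For all large dense hosts $G$,
\begin{equation*}
\Pat_\mu(F,G)=\{x\in\Sigma_\mu(F):\|x\|=b\}.
\end{equation*}
\end{theorem}

\begin{proof}
The left side is contained in the right side by definition. For each $x_0\in\Sigma_0$, fix a $t$-graph $H(x_0)$ that realizes $x_0$. Let $h$ bound the orders of these finitely many $t$-graphs.

Let $x\in\Sigma_\mu(F)$ with $\|x\|=b$, and write $x$ as in (\ref{form}). Then $b=\|x_0\|+N\sum_\pi n_\pi$. By Proposition~\ref{cut}, $G$ is the edge-disjoint union of a copy of $H(x_0)$ and $\sum_\pi n_\pi$ copies of $F^*$. Fill the copy of $H(x_0)$ with a tuple of pattern $x_0$. For each $\pi$, fill $n_\pi$ of the copies of $F^*$ with a tuple of pattern $Ne_\pi$, using part 3 of Lemma~\ref{star}. By Lemma~\ref{fill}, the resulting tuple has pattern $x$.
\end{proof}

Let $\Vol_\mu(F)$ be the set of integers $s\geq 0$ for which some $t$-graph has $\mu$ pairwise disjoint $F$-decompositions with $s$ blocks each.

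\begin{corollary}
\label{sunflower}
A large dense host $G$ has $\mu$ $F$-decompositions, any two of which meet in the same set of $m$ blocks, if and only if $m\geq 0$ and $b-m\in\Vol_\mu(F)$. This holds for every $m\in[0,b-c]$.
\end{corollary}

\begin{proof}
Deleting the common blocks proves necessity. Conversely, take $\mu$ pairwise disjoint decompositions with $b-m$ blocks each, and add to all of them the same $m$ copies of $F$ on new points. The pattern of this tuple occurs in $G$ by Theorem~\ref{patterns}. The last statement is part 4 of Lemma~\ref{star}, with $\pi$ the partition into singletons.
\end{proof}

Caro and Yuster \cite{CaroYuster} require in addition that any two distinct blocks share at most one edge. Theorem~\ref{patterns} and Corollary~\ref{sunflower} remain true if this requirement is placed on all the tuples in their statements. Indeed, the tuples built from the $\D_j$ satisfy it by Lemma~\ref{cosets}, it is preserved by Lemma~\ref{fill} and by deleting common blocks, and Lemma~\ref{Dickson} applies to the smaller set of type vectors.

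\subsection{The patterns that occur}

By Proposition~\ref{cone}, every pattern is a nonnegative real combination of the vectors $e_\pi$. Away from the boundary, there is no further restriction.

\begin{theorem}
\label{interior}
There is a constant $L$, depending only on $F$ and $\mu$, such that the following holds for all large dense hosts $G$. If $x=\sum_\pi\theta_\pi e_\pi$ is an integer vector, where the $\theta_\pi\geq L$ are real numbers with sum $b$, then $x\in\Pat_\mu(F,G)$.
\end{theorem}

\begin{proof}
Call a vector $z$ {\em balanced\/} if $\sum_{I\ni i}z_I$ does not depend on $i\in[\mu]$. Every $e_\pi$ is balanced. We claim that every balanced integer vector $z$ is an integer combination of the $e_\pi$. For $|I|\geq 2$, let $\pi(I)$ be the partition whose only nonsingleton part is $I$. Then $z-\sum_{|I|\geq 2}z_Ie_{\pi(I)}$ is balanced and is supported on the singletons. It is therefore an integer multiple of $e_\pi$ for the partition $\pi$ into singletons, which proves the claim.

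There are only finitely many integer vectors of the form $\sum_\pi\phi_\pi e_\pi$ with $0\leq\phi_\pi<1$. By the claim, there is an integer $L'$ such that each of them is an integer combination of the $e_\pi$ with all coefficients at least $-L'$.

Put $L=L'+c$. The vector $x-\sum_\pi\lfloor\theta_\pi\rfloor e_\pi$ is one of those just considered. Hence $x=\sum_\pi n_\pi e_\pi$ for integers $n_\pi\geq c$. By part 4 of Lemma~\ref{star} and Lemma~\ref{fill}, $x\in\Sigma_\mu(F)$. Since $\|x\|=b$, Theorem~\ref{patterns} applies.
\end{proof}

For three decompositions, we can reach all but one facet of the cone. Write $m_{ij}=|\B_i\cap\B_j|$ and $m=|\B_1\cap\B_2\cap\B_3|$.

\begin{theorem}
\label{three}
Let $\mu=3$, and let $m,m_{12},m_{13},m_{23}$ be integers with $0\leq m\leq\min\{m_{12},m_{13},m_{23}\}$. For a large dense host $G$, put
\begin{equation*}
n=b-m_{12}-m_{13}-m_{23}+2m.
\end{equation*}
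Three $F$-decompositions of $G$ with these intersection sizes do not exist if $n<0$, and do exist if $n\geq c+3p^{2t}$.
\end{theorem}

\begin{proof}
The pattern of such a triple would be
\begin{equation*}
x=m\,e_{123}+(m_{12}-m)e_{12|3}+(m_{13}-m)e_{13|2}+(m_{23}-m)e_{23|1}+n\,e_{1|2|3}.
\end{equation*}
These five vectors are linearly independent, so Proposition~\ref{cone} forces $n\geq 0$.

Now suppose that $n\geq c+3p^{2t}$. A single block shows that $e_{123}\in\Sigma_3(F)$. By Lemmas~\ref{cosets} and~\ref{one}, the triple $(\D_0,\D',\D_j)$ on $F(p)$ has pattern $e_{12|3}+(p^t-1)e_{1|2|3}$. Write $m_{12}-m=ap^t+r$ with $0\leq r<p^t$. Adding $r$ copies of this pattern to $ap^te_{12|3}$ shows that
\begin{equation*}
(m_{12}-m)e_{12|3}+n_{12}e_{1|2|3}\in\Sigma_3(F)
\quad\text{for some } n_{12}\in[0,p^{2t}].
\end{equation*}
Define $n_{13}$ and $n_{23}$ in the same way. Since $n-n_{12}-n_{13}-n_{23}\geq c$, the remaining multiple of $e_{1|2|3}$ also lies in $\Sigma_3(F)$. Hence $x\in\Sigma_3(F)$, and Theorem~\ref{patterns} applies.
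\end{proof}

\section{The missing sizes}
\label{sec8}

By Theorem~\ref{two}, the sizes missing from the spectrum correspond to the positive integers outside $\Vol(F)$. We now estimate how many there are.

\subsection{Nonexistence}

The following routine count is included for completeness; see \cite{GrayRamsay} for sharper results when $t=2$.

\begin{lemma}
\label{low}
$\Vol(K^t_k)$ contains no $s$ with $1\leq s\leq\binom{k}{t-1}$.
\end{lemma}

\begin{proof}
Let $(\T,\T')$ be a nonempty Steiner trade, with its blocks regarded as $k$-sets. Let $B\in\T$, and let $S$ be a $(t-1)$-subset of $B$.

Suppose that $B$ is the only block of $\T$ containing $S$. Some $B'\in\T'$ contains $S$. For each $z\in B'\setminus S$, the set $S\cup\{z\}$ lies in a block of $\T$, which must be $B$. Hence $B'=B$, contradicting $\T\cap\T'=\varnothing$.

So each $S$ lies in a block of $\T\setminus\{B\}$. Different sets $S$ give different blocks, since two blocks of $\T$ share fewer than $t$ points. Thus $|\T|\geq 1+\binom{k}{t-1}$.
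\end{proof}

\subsection{Existence}

The constant $c$ of section~\ref{sec4} is of order $k^{2t}$ at best. We can reach the order of magnitude in Lemma~\ref{low} by using smaller trades and more primes.

\begin{lemma}
\label{cycle}
If $r\geq k$ is a prime and $2\leq j\leq r$, then $jr^{t-1}\in\Vol(F)$.
\end{lemma}

\begin{proof}
Apply a cycle of length $j$ to the symbols in the first coordinate of the orthogonal array $C_0\subseteq\bbZ_r^k$. Exactly $jr^{t-1}$ words change. No changed word lies in $C_0$, because a word of $C_0$ is determined by its last $k-1\geq t$ coordinates. The two resulting decompositions of $F(r)$ therefore differ in exactly $jr^{t-1}$ blocks.
\end{proof}

\begin{lemma}
\label{high}
For every $t\geq 3$, there is a constant $A_t$ such that $\Vol(F)$ contains every integer $s\geq A_tk^{t-1}$, for all $k>t$ and all $F$ of order $k$.
\end{lemma}

\begin{proof}
Let $m=t-1$, and let $u$, $R$, and $n_0$ be as in Theorem~\ref{WW}. Put $K=\max\{k,2R+2,n_0\}$, which is at most a constant multiple of $k$, the constant depending only on $t$. It suffices to treat
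\begin{equation*}
s\geq(2R+1+2u)(2K)^m.
\end{equation*}

By Bertrand's postulate, there is a prime $r\in[K,2K]$. It is coprime to $2R$, so there exists $j\in[2,2R+1]$ with $jr^m\equiv s-2u\pmod{2R}$. The integer $n=(s-jr^m)/2$ satisfies
\begin{equation*}
n\equiv u\pmod{R}\qquad\text{and}\qquad n\geq u(2K)^m\geq n_0.
\end{equation*}
By Theorem~\ref{WW}, $n=p_1^m+\cdots+p_u^m$ for primes $p_i\geq K\geq k$. Hence
\begin{equation*}
s=jr^m+2p_1^m+\cdots+2p_u^m.
\end{equation*}
Every term lies in $\Vol(F)$ by Lemma~\ref{cycle}, and so does the sum by Lemma~\ref{fill}.
\end{proof}

\subsection{Summary}

For $t=2$, the conclusion of Lemma~\ref{high} for $F=K^2_k$ holds with $A_2=3$ by \cite{GrayRamsay}. Taking $F=K^t_k$ and $G=K^t_v$ in Theorem~\ref{two}, and using Lemmas~\ref{low} and~\ref{high}, we arrive at the following.

\begin{theorem}
\label{main}
Let $k>t\geq 2$, and let $M(t,k)$ be the set of positive integers that are not volumes of Steiner trades with parameters $t$ and $k$. For all sufficiently large admissible $v$,
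\begin{equation*}
\Int(t,k,v)=[0,b]\setminus\{b-s:s\in M(t,k)\},
\end{equation*}
and some $S(t,k,v)$ meets other systems in each of these numbers of blocks. Moreover, for a constant $A_t$ depending only on $t$,
\begin{equation*}
\left[1,\binom{k}{t-1}\right]\subseteq M(t,k)\subseteq\left[1,\lfloor A_tk^{t-1}\rfloor\right].
\end{equation*}
\end{theorem}

\section{Conclusion}
\label{sec9}

The intersection problem for Steiner systems had been solved for $t=2$ and large orders, and for quadruple systems. We have shown that, for every $t$ and $k$ and all large admissible orders, trades are the only obstruction, and that they exclude $\Theta(k^{t-1})$ sizes when $t$ is fixed. We have also shown that the intersection patterns of several decompositions of a large dense host depend only on the number of blocks.

Two questions remain. Our threshold for $v$ comes from Theorem~\ref{GKLO} and is not explicit. Also, we have not listed the members of $M(t,k)$ for $t\geq 3$. For any given pair $(t,k)$ this is a finite problem, since $M(t,k)\subseteq[1,c-1]$ and a trade of volume $s$ covers at most $sk$ points, but we know of no formula that applies to all $t$ and $k$.

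\end{document}
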